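# Toeplitz plus Hankel operators with arbitrary bounded matching symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basor and Ehrhardt computed the defect numbers of a Fredholm operator $T(a)+H(b)$ on $H^p$ with $a(t)a(1/t)=b(t)b(1/t)$, assuming that two auxiliary functions can be factorized. This assumption can fail even for invertible operators. We remove it, and obtain a Fredholm criterion and formulas for the defect numbers for all such $a,b\in L^\infty$ and all $1<p<\infty$. We also answer their question whether their formulas need the Fredholm hypothesis. The main tool is a theorem on scalar Toeplitz operators: $T(a)$ is bounded below on $H^p$ if and only if $a$ is an inner function times the symbol of an invertible Toeplitz operator.

## 1. Introduction

Throughout, $1<p<\infty$ and $1/p+1/q=1$. Functions are defined on the unit circle $\mathbb T$, whose upper and lower halves are $\mathbb T_\pm$. Integrals are taken with respect to normalized arc length. We write $\tilde f(t)=f(1/t)$, and call $f$ even if $\tilde f=f$ and odd if $\tilde f=-f$.

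The Riesz projection is $P$, harmonic conjugation is $\mathcal H$, and the Hardy–Littlewood maximal operator is $M$. The invertible elements of $L^\infty$ and $H^\infty$ form $GL^\infty$ and $GH^\infty$. We put $n_-=\max(-n,0)$. A weight $w$ on $\mathbb T$ or on $(-1,1)$ belongs to $A_p$ if
$$\sup_I\Big(\frac1{|I|}\int_I w\Big)\Big(\frac1{|I|}\int_I w^{1-q}\Big)^{p-1}<\infty ,$$
where $I$ runs over all subarcs or subintervals.

We study
$$A=T(a)+H(b):H^p\to H^p,\qquad Af=P(af+bt^{-1}\tilde f),$$
for a *matching pair*: $a,b\in L^\infty$ with $a\tilde a=b\tilde b$. If $A$ is Fredholm, then $a\in GL^\infty$ [3, Prop. 2.2], and hence $b\in GL^\infty$. For such pairs put
$$c=a/b,\qquad d=\tilde a/b,\qquad\text{so that}\quad c\tilde c=d\tilde d=1 .$$

### Known results

* Basor and Ehrhardt [3, Thm. 4.2] assume that $A$ is Fredholm and that $c=c_+t^{2n}/\tilde c_+$ and $d=d_+t^{2m}/\tilde d_+$, with factors as in (1) below. They compute the defect numbers from $n$, $m$ and a finite matrix $A_{n,m}$. Their Fredholm criterion and their existence theorem for the factorizations require piecewise continuous symbols. They show that for bounded symbols Fredholmness does not imply these factorizations. They also leave open whether their formulas need Fredholmness.
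* Didenko and Silbermann [5] describe $\ker A$ when $T(c)$ is right invertible. They describe both kernel and cokernel when $T(c)$ and $T(\tilde d)$ are Fredholm on $H^p$. Both approaches are surveyed in [6].
* For $a=b\in L^\infty$, Fredholmness is equivalent to a factorization together with an $A_p$ condition on $(-1,1)$ [1, 2].
* For general $a,b$, Ehrhardt [8] characterized Fredholmness by a factorization of a $2\times2$ matrix function. As the example in [3] shows, this does not yield the above factorizations of $c$ and $d$.

### New results

**Definition.** Let $c\in GL^\infty$ with $c\tilde c=1$. A *$p$-factorization* of $c$ is a representation
$$c=\frac{c_+\theta}{\tilde c_+\tilde\theta},\qquad (1+t)c_+\in H^q,\qquad \frac{1-t}{c_+}\in H^p. \tag{1}$$
Here either $\theta=t^n$ with $n\in\mathbb Z$, or $\theta$ is an infinite Blaschke product with simple zeros, in which case we put $n=+\infty$. We call $n$ the *index*. The factorization is *regular* if the weight
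$$w_c(x)=|c_+(t)|^{-p}\,|1-t|^{p-1}\,|1+t|^{-1},\qquad x=\operatorname{Re}t,\quad t\in\mathbb T_+,$$
belongs to $A_p(-1,1)$.

The factorizations of finite index are exactly those of [3].

Suppose that $c$ has a $p$-factorization (1), and that $d=d_+\eta/(\tilde d_+\tilde\eta)$ is a $q$-factorization of index $m$. Define
$$E_c=\{e\text{ even}:(1+t^{-1})c_+\theta e\in H^q\},\qquad E_d=\{e'\text{ even}:(1+t^{-1})d_+\eta e'\in H^p\},$$
with the norms induced from $H^q$ and $H^p$. Define $R:E_d\to E_c^*$ by
$$(Re')(e)=\frac12\int\rho\,e\,e',\qquad \rho=|1+t|^2\,\tilde c_+\tilde d_+\tilde\theta\tilde\eta\,b^{-1}. \tag{2}$$
The function $\rho$ is even, because $cd=\tilde b/b$.

**Theorem 1.** Let $(a,b)$ be any matching pair in $L^\infty$. Then $A$ is Fredholm on $H^p$ if and only if

1. $a,b\in GL^\infty$;
2. $c$ has a regular $p$-factorization and $d$ has a regular $q$-factorization;
3. $R$ is Fredholm.

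Whenever conditions 1 and 2 hold, for every choice of the regular factorizations,
$$\dim\ker A=n_-+\dim\ker R, \tag{3}$$
$$\operatorname{codim}\operatorname{ran}A=m_-+\operatorname{codim}\operatorname{ran}R. \tag{4}$$

The spaces involved are explicit (Lemma 8). For finite $n$, $E_c$ has the basis $t^i+t^{-i}$, $0\le i<n$. So for finite $n,m$ the matrix of $R$ is $A_{n,m}=[\rho_{i-j}+\rho_{i+j}]$, and (3), (4) are the formulas of [3]. For $n=\infty$, $E_c$ is the closed span of the functions
$$e_\zeta(t)=\frac1{(1-\zeta t)(1-\zeta/t)},\qquad \theta(\zeta)=0 .$$
Thus condition 3 is automatic if both indices are finite, and it fails if exactly one is finite. This gives a criterion in terms of $c$ and $d$ alone, under a hypothesis that covers the settings of [2], [3] and [5] described above.

**Corollary 2.** Let $a,b\in GL^\infty$ be a matching pair. Suppose that at least one of the following holds:

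* $c$ has a $p$-factorization of finite index, or $d$ has a $q$-factorization of finite index;
* $T(\tilde c)$ has finite-dimensional kernel in $H^q$, or $T(\tilde d)$ has finite-dimensional kernel in $H^p$.

Then $A$ is Fredholm if and only if $c$ has a regular $p$-factorization and $d$ has a regular $q$-factorization, both of finite index. In that case $\operatorname{ind}A=m-n$.

The hard part of Theorem 1 is the necessity of condition 2. It rests on the following result.

**Theorem 3.** For $a\in L^\infty$ the following are equivalent:

* (a) $T(a)$ is bounded below on $H^p$;
* (b) $T(a)$ is left invertible on $H^p$;
* (c) $a=\Theta a_0$, where $\Theta$ is inner and $T(a_0)$ is invertible on $H^p$.

Factorizations with an inner middle factor go back to Spitkovsky; see [7]. The implications (c)⇒(b)⇒(a) are elementary. For $p=2$, (a)⇒(c) follows from Nehari's theorem, and left invertibility in weighted $L^2$ is treated in [13]. To my knowledge (a)⇒(c) is new for $p\ne2$.

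Finally, condition 3 cannot be replaced by any condition on $c$ and $d$, and regularity is exactly what (3) requires.

**Theorem 4.**

(a) Assume conditions 1 and 2 of Theorem 1. For every even $\beta\in L^\infty$ there is a matching pair with the same $c,d$ whose operator $R$ is given by the form $\frac12\int\beta\rho ee'$. In particular, if $n$ or $m$ is infinite, then some matching pair with the same $c,d$ gives a non-Fredholm operator.

(b) Let $c$ have a $p$-factorization of finite index $n$. It is regular if and only if (3) holds for every matching pair $a,b\in GL^\infty$ such that $a/b=c$ and $d$ has a $q$-factorization of finite index. Non-regular factorizations exist for every $n\in\mathbb Z$.

For example, let $\theta$ be an infinite Blaschke product with simple zeros. Then $a=1$, $b=\tilde\theta/\theta$ gives $A=I$ and $c=d=\theta/\tilde\theta$. By (a), the same $c,d$ also arise from a non-Fredholm operator. Part (b) answers the question in [3]: without Fredholmness the formulas can fail in both cases marked (F) there.

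### Tools

We use standard Hardy space theory [11] and the following facts.

* For $w\in A_2$, $M$ is bounded on $L^2(w^{\pm1})$, with a bound depending only on the $A_2$ constant. If $Mw_i\le Cw_i$ for $i=1,2$, then $w_1w_2^{1-p}\in A_p$ [10].
* For $w\in A_p(-1,1)$, the finite Hilbert transform is bounded on $L^p(w)$ (Hunt–Muckenhoupt–Wheeden; see [2]).
* If $F$ is outer and $|F|^p\in A_p$, then $T(\bar F/F)$ is invertible on $H^p$ [12].
* Let $\mathcal X$ be a nonempty compact convex subset of a locally convex Hausdorff space. A set-valued self-map of $\mathcal X$ with closed graph and nonempty convex values has a fixed point (Fan–Glicksberg [9]).

Section 2 borrows Maurey's change of density and the Coifman–Jones–Rubio de Francia approach to factorizing $A_p$ weights; see [10]. Fixed point theorems have been applied to other Hardy space problems by Treil and Volberg and by Kislyakov and Rutsky. The weight $w_c$ is modelled on [2].

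## 2. Toeplitz operators that are bounded below

**Proposition 5.** Let $|u|=1$ a.e., and suppose that for some $\delta>0$
$$\|uf-g\|_p\ge\delta\|f\|_p\qquad(f\in H^p,\ g\in\overline{tH^p}). \tag{5}$$
Then $u=\Theta\bar F/F$, where $\Theta$ is inner, $F$ is outer and $|F|^p\in A_p$.

*Proof of Theorem 3 from Proposition 5.* If (c) holds, then $T(\bar\Theta)T(a_0)^{-1}$ is a left inverse of $T(a)=T(a_0)T(\Theta)$. Clearly (b) implies (a).

If (a) holds, then $a\in GL^\infty$ by the Hartman–Wintner theorem [4, Ch. 2]. Write $a=uk$ with $|u|=1$ and $k\in GH^\infty$. Then $T(u)=T(a)T(1/k)$ is bounded below, which gives (5) because $P(uf-g)=T(u)f$. Take $a_0=k\bar F/F$. ∎

The rest of this section proves Proposition 5.

### 2.1. Sectorial functions

Put $\lambda_h=\operatorname{Re}(\bar uh)$. Suppose that $h\in H^1$ satisfies
$$0<|h|\le C_0\lambda_h\quad\text{a.e.} \tag{6}$$
Then $\bar uh=|h|e^{iv_h}$ with $|v_h|\le\arccos(1/C_0)$. Put $W_h=\exp(\mathcal Hv_h)$.

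The function $V=W_he^{-iv_h}$ is outer, and $|V^{\pm1}|\le C_0\operatorname{Re}V^{\pm1}$ in the disc. So the Poisson integrals of $W_h^{\pm1}$ are at most $C_0|V|^{\pm1}$. Hence $W_h\in A_2$, with a constant depending only on $C_0$.

Write $h=\Theta O$ with $\Theta$ inner and $O$ outer, and put $F=(OV)^{-1/2}$. Since $\bar uhV>0$,
$$u=\Theta\bar F/F,\qquad |F|=(|h|W_h)^{-1/2}. \tag{7}$$
It remains to find $h$ for which $|F|^p\in A_p$.

Put $s=p/2$ and $D(K)=|K|-\operatorname{Re}(uK)$. For $0\neq K\in tH^s$ write $K=tIf^2$ with $I$ inner and $f\in H^p$ outer, and put $g=\overline{tIf}$. Then $|f|^2=|K|$ and $|uf-g|^2=2D(K)$.

Given finitely many $K_j$, apply (5) to $\sum\gamma_jf_j$ and $\sum\gamma_jg_j$, where the $\gamma_j$ are independent standard complex Gaussians. Taking expectations of $p$-th powers gives
$$\Big\|\sum|K_j|\Big\|_s\le\kappa\Big\|\sum D(K_j)\Big\|_s,\qquad \kappa=2/\delta^2. \tag{8}$$

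If $p=2$, then (8) gives $|\int uK|\le(1-1/\kappa)\|K\|_1$ on $tH^1$. By the Hahn–Banach theorem there is $h\in H^\infty$ with $\|u-h\|_\infty<1$. Then (6) holds and $|F|^2\asymp W_h^{-1}\in A_2$, as required.

From now on $p\ne2$. Put $r=p/|p-2|$, so that $1<r<\infty$.

**Lemma 6.** There is a constant $C_0$ with the following property. For every $g\in L^r$ with $g\ge1$ there is $h\in H^r$ satisfying (6) and
$$\lambda_h\ge g,\quad\|\lambda_h\|_r\le C_0\|g\|_r\qquad\text{if }p>2,$$
$$|h|\le1/g,\quad\|1/\lambda_h\|_r\le C_0\|g\|_r\qquad\text{if }p<2 .$$

*Proof for $p>2$.* Here $1/r+1/s=1$. Put $C=2\kappa+1$. Let $0\le\mu\in L^s$, $K\in tH^s$ and $E=K-\bar u\mu$. Then $D(K)=|K|-\mu-\operatorname{Re}(uE)\le2|E|$. By (8), $\|\mu\|_s\le\|K\|_s+\|E\|_s\le C\|E\|_s$. Thus
$$\|\mu\|_s\le C\operatorname{dist}_{L^s}(\bar u\mu,tH^s). \tag{9}$$

We claim that for every $0\le g\in L^r$ there is $h\in H^r$ with $\lambda_h\ge g$ and $\|h\|_r\le C\|g\|_r$. Otherwise $g$ lies outside the convex set
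$$\{\lambda_h-\nu:\ h\in H^r,\ \|h\|_r\le C\|g\|_r,\ 0\le\nu\in L^r\}.$$
This set is closed, because balls in $H^r$ are weakly compact. A separating functional $\mu\in L^s$ must be nonnegative, and it satisfies
$$\int g\mu>C\|g\|_r\operatorname{dist}_{L^s}(\bar u\mu,tH^s).$$
This contradicts (9) and Hölder's inequality.

Apply the claim to $g$ to get $h_0$, and to $|h_j|/(2C)$ to get $h_{j+1}$. Then $h=\sum h_j$ satisfies $\|h\|_r\le2C\|g\|_r$ and $\lambda_h\ge g+|h|/(2C)$.

*Proof for $p<2$.* Here $1/s=1+1/r$. We first find $w\ge0$ with $\|w\|_r\le\kappa\|g\|_r$ and
$$\int\frac{|K|}{w}\le\int\frac{D(K)}{g}\qquad(K\in tH^1). \tag{10}$$
For a single $K\neq0$ these conditions define a closed, bounded, convex subset of $L^r$. By weak compactness it suffices to treat finitely many nonzero $K_j$. By (8) we may normalize them so that $\int D(K_j)/g=1$.

Let $\varphi$ maximize $\int\varphi^s$ over the convex hull of the $|K_j|$. By (8) and Hölder's inequality, $\|\varphi\|_s\le\kappa\|g\|_r$. For $\tau>0$, maximality gives
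$$\int(\varphi+\tau|K_j|)^s\le(1+\tau)^s\int\varphi^s .$$
Subtract $\int\varphi^s$, divide by $\tau$, and let $\tau\to0$. Fatou's lemma gives $\int|K_j|\varphi^{s-1}\le\int\varphi^s$. So $w=\varphi^{1-s}\int\varphi^s$ works, since $\|w\|_r=\|\varphi\|_s$. This proves (10).

Replace $w$ by $w+2g$, and put $\beta=1/g-1/w>0$. By (10), $|\int uK/g|\le\int|K|\beta$ on $tH^1$. The Hahn–Banach theorem in $L^1(\beta)$ gives $\xi$ with $|\xi|\le\beta$ such that $h=\frac12(u/g-\xi)$ annihilates $tH^1$. Then $h\in H^\infty$ and $\lambda_h\ge1/(2w)$. With $C=2(\kappa+2)$ we have
$$|h|\le1/g,\qquad\lambda_h>0,\qquad\|1/\lambda_h\|_r\le C\|g\|_r. \tag{11}$$

To obtain (6) we iterate. Put $g_0=g$. Let $h_j$ satisfy (11) for $g_j$, and put $g_{j+1}=g+1/(2C\lambda_{h_j})$. By induction $\|g_j\|_r\le2\|g\|_r$. Also $|h_{j+1}|\le2C\lambda_{h_j}$. Therefore the mean of $h_0,\dots,h_{l-1}$ lies in
$$\{h\in H^r:\ |h|\le1/g,\ \ \lambda_h>0,\ \ \|1/\lambda_h\|_r\le2C\|g\|_r,\ \ |h|\le2C\lambda_h+1/l\}.$$
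These sets are bounded, convex and closed (by Fatou's lemma), and they decrease with $l$. So they have a common element, which is the required $h$. ∎

### 2.2. A compact set on which the logarithm is continuous

Put $\alpha=p/(2(p-2))$, so that $2|\alpha|=r$, and put $C_1=C_0^{r/2}$. For $h$ satisfying (6) define
$$\phi_h=\lambda_h^\alpha\quad(p>2),\qquad\phi_h=|h|^\alpha\quad(p<2).$$
In both cases $\phi_h\le|h|^\alpha\le C_1\lambda_h^\alpha$, and a pointwise lower bound on $\phi_h$ is a convex condition on $h$. Let
$$\mathcal X=\{h\in H^r:\ (6)\text{ holds},\ \ \phi_h\ge1,\ \ \|\lambda_h^\alpha\|_2\le2C_1\}.$$
The function $x\mapsto x^{2\alpha}$ is convex on $(0,\infty)$, so $\mathcal X$ is convex. It is norm closed, and both $\|h\|_r$ and $\|1/h\|_r$ are bounded on it. Give $\mathcal X$ the weak topology of $H^r$, in which it is compact and metrizable. Lemma 6, applied to $g=G^{2/r}$, shows:
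$$\text{if }G\ge1\text{ and }\|G\|_2\le2,\text{ then }\phi_h\ge G\text{ for some }h\in\mathcal X. \tag{12}$$

**Lemma 7.** The map $h\mapsto\ell_h=\log|h|+iv_h$ is continuous from $\mathcal X$ to $L^2$ with its weak topology.

*Proof.* Let $h_j\to h$ in $\mathcal X$, and let $0\le\chi\in L^\infty$. We first show that
$$\liminf_j\int\chi\,\sigma(\bar uh_j)\ge\int\chi\,\sigma(\bar uh) \tag{13}$$
for every Lipschitz subharmonic function $\sigma$ on $\mathbb C$.

Suppose first that $\bar u$ is replaced by a constant $\zeta$. Pass to a subsequence which realizes the lower limit and along which $\sigma(\zeta h_j)$ has a weak limit $\mu$ in $L^r$. In the disc, the subharmonic function $\sigma(\zeta h_j(z))$ is at most the Poisson integral of its boundary values; here we use that $\sigma$ is Lipschitz and $h_j\in H^1$. Hence $\sigma(\zeta h(z))$ is at most the Poisson integral of $\mu$. Radial limits give $\sigma(\zeta h)\le\mu$ a.e., which proves (13) for constants.

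Splitting $\chi$ gives (13) for simple functions in place of $\bar u$. The general case follows by uniform approximation, because $\sigma$ is Lipschitz and $\|h_j\|_1$ is bounded.

Fix $\tau>0$ and let $\Sigma=\{z:|z|\le C_0\operatorname{Re}z\}$. We show that each of the four functions $\pm\log|z+\tau|$, $\pm\arg(z+\tau)$ agrees on $\Sigma$ with a Lipschitz subharmonic function on $\mathbb C$.

For $\log|z+\tau|$, take $\log\max(|z+\tau|,\tau)$. Let $\omega$ be one of the other three. It is harmonic, Lipschitz and bounded above on $\Pi=\{\operatorname{Re}z\ge-\tau/2\}$, and $\omega\ge-\mathrm{const}\cdot(1+\operatorname{Re}z)$ on $\Sigma$. Put $l(z)=-L(\operatorname{Re}z+\tau/4)$. For large $L$ we have $l\le\omega$ on $\Sigma$, and $l\ge\omega$ on the strip $-\tau/2\le\operatorname{Re}z\le-\tau/3$. Take $\max(\omega,l)$ on $\Pi$ and $l$ elsewhere.

Applying (13) to these four functions gives
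$$\int\chi\log(\bar uh_j+\tau)\to\int\chi\log(\bar uh+\tau).$$
On $\Sigma$ we have $|\log(z+\tau)-\log z|\le\tau/|z|$, and $\|1/h\|_1$ is bounded on $\mathcal X$. So we may let $\tau\to0$, and $\int\chi\ell_{h_j}\to\int\chi\ell_h$. Since $(\ell_{h_j})$ is bounded in $L^2$, the lemma follows. ∎

### 2.3. The fixed point

For $h\in\mathcal X$ put
$$w_h^\pm=|h|^\alpha W_h^{\pm1/2},\qquad Sh=\max_\pm\ W_h^{\mp1/2}\,Mw_h^\pm .$$
The weights $W_h$ have uniformly bounded $A_2$ constants, and $\||h|^\alpha\|_2\le2C_1^2$. Hence there is $\varepsilon>0$ with $\|\varepsilon Sh\|_2\le1$ for all $h\in\mathcal X$. Define
$$\Phi(h)=\{k\in\mathcal X:\ \phi_k\ge\varepsilon Sh\ \text{a.e.}\}.$$
This set is convex. It is nonempty by (12) with $G=1+\varepsilon Sh$.

We check that the graph of $\Phi$ is closed. Countably many arcs suffice to define $M$. So $k\in\Phi(h)$ if and only if, for both signs, every arc $I$ and every set $Z\subset I$ of positive measure,
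$$\frac1{|Z|}\int_Z\Big(\log\phi_k\pm\tfrac12\mathcal Hv_h\Big)\ \ge\ \log\Big(\frac{\varepsilon}{|I|}\int_I\exp\big(\alpha\log|h|\pm\tfrac12\mathcal Hv_h\big)\Big). \tag{14}$$

As a function of $\ell_h\in L^2$, the right side is convex by Hölder's inequality and lower semicontinuous by Fatou's lemma. It is therefore weakly lower semicontinuous. By Lemma 7 it is lower semicontinuous in $h\in\mathcal X$.

On the left side, $\int_Z\mathcal Hv_h$ is continuous by Lemma 7. If $p<2$, so is $\int_Z\log\phi_k$. If $p>2$, then $\int_Z\log\phi_k=\alpha\int_Z\log\lambda_k$ is concave and norm continuous on $\mathcal X$, hence weakly upper semicontinuous. Thus (14) is a closed condition on $(h,k)$.

By the Fan–Glicksberg theorem there is $h\in\Phi(h)$. Then $\varepsilon Sh\le\phi_h\le|h|^\alpha$, which means that $\varepsilon Mw_h^\pm\le w_h^\pm$. Since $\alpha(2-p)=-p/2$, the function $F$ in (7) satisfies
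$$|F|^p=w_h^-\,(w_h^+)^{1-p}\in A_p .$$
This proves Proposition 5. ∎

## 3. The operator $B_c$

In this section $c\in GL^\infty$ and $c\tilde c=1$. Define
$$B_c:H^p\to L^p(\mathbb T_+),\qquad B_cf=(cf+t^{-1}\tilde f)|_{\mathbb T_+}.$$
Let $N_c\subset L^q(\mathbb T_+)$ be the annihilator of its range under the bilinear pairing $\int_{\mathbb T_+}yz$.

**Lemma 8.** Let $c$ have a $p$-factorization (1) of index $n$.

* (a) $\dim\ker B_c=n_-$.
* (b) The map $e\mapsto(1+t)\tilde c_+\tilde\theta e|_{\mathbb T_+}$ is an isomorphism of $E_c$ onto $N_c$.
* (c) If $n$ is finite, $E_c$ consists of the even trigonometric polynomials of degree less than $n$. If $n=\infty$, it contains $e_\zeta$ for every zero $\zeta$ of $\theta$. Thus $\dim E_c=\max(n,0)$.
* (d) The index is determined by $c$. If it is finite, $c_+$ is determined up to a constant factor.
* (e) If the factorization is regular, $B_c$ has closed range.
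* (f) If it is regular and $n=\infty$, the $e_\zeta$ span a dense subspace of $E_c$.

*Proof.* We use $|c_+|\asymp|\tilde c_+|$ and the identity
$$(1+t)\tilde c_+\tilde\theta\,B_cf=k+\tilde k,\qquad k=(1+t)c_+\theta f. \tag{15}$$

(a) By (15), $B_cf=0$ if and only if $k$ is odd. If $n\ge0$, then $k\in H^1$, so $k=0$. If $n<0$, then $k\in t^nH^1$, so $k$ is a combination of $t^j-t^{-j}$, $1\le j\le-n$. For every such combination, $t^{-n}k$ is a polynomial divisible by $1-t^2$. So the corresponding $f$ lies in $H^p$ by (1).

(b) Write $y\in L^q(\mathbb T_+)$ as $y=(1+t)\tilde c_+\tilde\theta e$ with $e$ even. Then $\|y\|_q\asymp\|(1+t)c_+e\|_q$. By (15),
$$\int_{\mathbb T_+}y\,B_cf=\int_{\mathbb T}(1+t)c_+\theta e\,f .$$
This vanishes for all $f\in H^p$ if and only if $(1+t)c_+\theta e\in tH^q$, that is, $e\in E_c$.

(c) Let $n$ be finite and $e\in E_c$. Multiplying $(1+t^{-1})c_+t^ne\in H^q$ by $(1-t)/c_+\in H^p$ gives $(t^{-1}-t)e\in t^{-n}H^1$. This function is odd, so it is an odd trigonometric polynomial of degree at most $n$. Hence $e$ is an even trigonometric polynomial of degree less than $n$.

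Conversely, for each $e$ listed in (c) we have $t^{-1}\theta e\in H^\infty$, so $e\in E_c$. The $e_\zeta$ are linearly independent.

(d) By (a)–(c), $n=\dim N_c-\dim\ker B_c$. If $c_+$ and $c_+'$ are two factors with the same finite index, then $c_+/c_+'$ is even. So $(t^{-1}-t)c_+/c_+'$ is odd and lies in $t^{-1}H^1$. It is therefore a constant multiple of $t^{-1}-t$.

(e) Suppose that $\theta f\in H^p$. Then $k\in H^1$. The function $y=k+\tilde k$ is even, and $k-\tilde k=i\mathcal Hy$. For even $y$, with $x=\cos\vartheta$, $\xi=\cos\varphi$ and $0<\vartheta,\varphi<\pi$,
$$\frac{(\mathcal Hy)(e^{i\vartheta})}{\sin\vartheta}=\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{y(e^{i\varphi})}{\sin\varphi}\,\frac{d\xi}{\xi-x}.$$
Moreover,
$$w_c(x)(\sin\vartheta)^{-p}\,|dx|=2^{p-1}|(1+t)c_+|^{-p}\,d\vartheta .$$
Since the finite Hilbert transform is bounded on $L^p(w_c)$, we get
$$\int_{\mathbb T_+}\frac{|k|^p+|\tilde k|^p}{|(1+t)c_+|^p}\le C\int_{\mathbb T_+}\frac{|y|^p}{|(1+t)c_+|^p}.$$
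By (15) this gives $\|f\|_p\le C'\|B_cf\|_p$. So $B_c$ is bounded below on a closed subspace of finite codimension, and its range is closed.

(f) Put $c_0=c_+/\tilde c_+$. By (b), (c) and (e), $B_{c_0}$ is onto. So every functional on $N_c$ is represented by a function $z=\tilde\theta^{-1}B_{c_0}f$ with $f\in H^p$. Its value at the element corresponding to $e_\zeta$ is
$$\int(1+t)c_+f\,e_\zeta=\frac{c_+(\zeta)f(\zeta)}{1-\zeta}.$$
By (1), $c_+$ has no zeros in the disc. If all these values vanish, then $f=\theta f_1$ with $f_1\in H^p$. Then $z=B_cf_1$, which annihilates $N_c$. ∎

**Proposition 9.** The operator $B_c$ has finite-dimensional kernel and closed range if and only if $c$ has a regular $p$-factorization.

*Proof.* Sufficiency is Lemma 8(a),(e). We prove necessity.

*Step 1: reductions.* For $k\in H^\infty$, $k\neq0$, we have $B_{ck/\tilde k}f=\tilde k^{-1}B_c(kf)$. Take $k=t^\nu k_0$, where $k_0\in GH^\infty$ has modulus $|c|^{-1/2}$ and $\nu$ is so large that $\ker B_c\cap t^\nu H^p=0$. Then $c_1=ck/\tilde k$ is unimodular, and $B_{c_1}$ is bounded below.

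*Step 2: passage to a Toeplitz operator.* Put
$$\psi(t)=\frac{x+i}{x-i},\qquad x=\frac{t+t^{-1}}2,\qquad\Gamma=\{z\in\mathbb T:\operatorname{Re}z\le0\}.$$
The function $\psi$ maps the disc conformally onto the complement of $\Gamma$ in the Riemann sphere. It maps the upper half-disc onto the interior of $\mathbb T$, and the lower half-disc onto the exterior. On $\mathbb T$ it is even, it maps each of $\mathbb T_\pm$ bijectively onto $\Gamma$ (up to endpoints), and $|\psi'|\asymp|1-t^2|$.

Let $1<s<\infty$. For $j\in L^s$ supported on $\Gamma$, define
$$\mathcal Gj=(Pj)\circ\psi\ \text{ on }\mathbb T_+,\qquad\mathcal Gj=(Pj-j)\circ\psi\ \text{ on }\mathbb T_-.$$
Then
$$(1-t^2)^{1/s}\mathcal Gj\in H^s,\qquad\|(1-t^2)^{1/s}\mathcal Gj\|_s\asymp\|j\|_s. \tag{16}$$
Indeed, the norm estimate follows from a change of variables and the boundedness of $P$. If $j$ is smooth and supported in the interior of $\Gamma$, its Cauchy integral is bounded and analytic off $\Gamma$. Composing it with $\psi$ gives an $H^\infty$ function with boundary values $\mathcal Gj$. The general case follows by density.

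Let $\omega=(1-t^2)^{1/p}$. Define a unimodular function $u$ by $u=1$ off $\Gamma$ and
$$u\circ\psi=-t\,c_1\,\omega/\tilde\omega\quad\text{on }\mathbb T_+ .$$
Put $\Lambda=uP+(I-P)$. For $j\in L^p$ supported on $\Gamma$, direct substitution gives
$$B_{c_1}(\omega\,\mathcal Gj)=-t^{-1}\tilde\omega\cdot(\Lambda j)\circ\psi .$$
By (16) and Step 1, $\|j\|_p\le C\|\Lambda j\|_p$ for such $j$.

For general $j\in L^p$, write $j=j_1+j_2$ with $j_1$ supported on $\Gamma$ and $j_2$ supported off $\Gamma$. Off $\Gamma$ we have $\Lambda j=j$, so $\|j_2\|_p\le\|\Lambda j\|_p$. Consequently
$$\|j_1\|_p\le C\|\Lambda j_1\|_p\le C(1+\|\Lambda\|)\|\Lambda j\|_p .$$
Thus $\Lambda$ is bounded below on $L^p$, and (5) holds. Proposition 5 gives $u=\Theta\bar F/F$ with $|F|^p\in A_p$. In particular $F\in H^p$ and $1/F\in H^q$.

*Step 3: return to $c_1$.* The function $j=\Theta/F-1/\bar F=(u-1)/\bar F$ lies in $L^q$ and is supported on $\Gamma$. Put $G=\mathcal Gj+1/\overline{F(0)}$. Then
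$$G=(\Theta/F)\circ\psi\ \text{ on }\mathbb T_+,\qquad G=(1/\bar F)\circ\psi\ \text{ on }\mathbb T_- .$$
By (16) we can write
$$(1-t^2)^{1/q}G=\theta_1\cdot(1+t)c_+ ,$$
where $\theta_1$ is inner and $(1+t)c_+\in H^q$ is outer.

Since $|G|=1/|F\circ\psi|$, the weight associated with $c_+$ is $|F((x+i)/(x-i))|^p$. It belongs to $A_p(-1,1)$, because $x\mapsto(x+i)/(x-i)$ is a diffeomorphism of $[-1,1]$ onto $\Gamma$. Also $(1-t)/c_+$ is outer, and
$$|(1-t)/c_+|^p=|1-t^2|\,|F\circ\psi|^p\in L^1 .$$
Hence $(1-t)/c_+\in H^p$.

On $\mathbb T_+$ we have $G/\tilde G=u\circ\psi=-tc_1\omega/\tilde\omega$. Substituting $G=\theta_1c_+\omega/(1-t)$ gives
$$c_1=t^{-2}\,\frac{c_+\theta_1}{\tilde c_+\tilde\theta_1}$$
on $\mathbb T_+$, and by reflection on all of $\mathbb T$. Multiplying $c_+$ by an element of $GH^\infty$ affects neither the Hardy space conditions nor the $A_p$ condition. So $c$ has a representation (1) with an $A_p$ weight and with middle factor $\theta=t^{-\nu-1}\theta_1$.

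*Step 4: normalizing the middle factor.* Let $g\in GH^\infty$, and put $g^*(z)=\overline{g(\bar z)}$. Multiplying $\theta$ by $\bar g/g$ and $c_+$ by $gg^*\in GH^\infty$ leaves the quotient in (1) unchanged.

With $g=1-\bar\zeta\theta_1$, $|\zeta|<1$, this replaces $\theta_1$ by $(\theta_1-\zeta)/(1-\bar\zeta\theta_1)$. By Frostman's theorem [11], the latter is a Blaschke product for almost every $\zeta$. Its zeros are simple if $\zeta$ is not one of the countably many critical values of $\theta_1$.

Next, a Blaschke factor with zero $\zeta$ is a constant times $t\,\bar g/g$ with $g=1-\bar\zeta t$, so it can be exchanged for $t$. If the product is finite, exchange all its factors to obtain $\theta=t^n$. If it is infinite, exchange $\nu+1$ factors to cancel $t^{-\nu-1}$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

Let $a,b\in GL^\infty$ be a matching pair. We consider $B_c$ on $H^p$ and $B_d$ on $H^q$, so that $N_d\subset L^p(\mathbb T_+)$. Identify $H^p$ with $(H^q)^*$ by the pairing $\int\tilde gf$.

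For $f\in H^p$ and $g\in H^q$ put $Z=\tilde g\,(af+bt^{-1}\tilde f)$. The relations $bc=a$, $bd=\tilde a$ and $bcd=\tilde b$ give
$$Z+\tilde Z=tb\,(cf+t^{-1}\tilde f)(dg+t^{-1}\tilde g).$$
Hence
$$\int\tilde g\,Af=\int Z=\int_{\mathbb T_+}tb\,B_cf\,B_dg .$$
In other words,
$$A=B_d^*\,U\,B_c, \tag{17}$$
where $U$ is the invertible operator of multiplication by $tb$ on $L^p(\mathbb T_+)$.

*Proof of Theorem 1.* Let $A$ be Fredholm. We have already noted condition 1. By (17) and its transpose, $B_c$ and $B_d$ are left invertible modulo compact operators. So they have finite-dimensional kernels and closed ranges, and Proposition 9 gives condition 2.

It remains to prove (3) and (4) under conditions 1 and 2. These formulas show that $A$ is Fredholm exactly when $R$ is, because an operator range of finite codimension is closed.

Assume at first only that $c$ and $d$ have factorizations, not necessarily regular. Consider the subspaces
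$$X=\operatorname{ran}B_c,\qquad Y=\ker(B_d^*U)=U^{-1}N_d$$
of $L^p(\mathbb T_+)$. Lemma 8(b) identifies $E_c$ with $N_c$ and $E_d$ with $Y$, by
$$e\mapsto(1+t)\tilde c_+\tilde\theta e,\qquad e'\mapsto(tb)^{-1}(1+t)\tilde d_+\tilde\eta e' .$$
The integral over $\mathbb T_+$ of the product of these two functions is $\frac12\int\rho ee'$. So $R$ is identified with the quotient map $Y\to L^p(\mathbb T_+)/\overline X=N_c^*$, where $\overline X$ is the closure of $X$. With (17) and Lemma 8(a), this gives
$$\dim\ker A=n_-+\dim(X\cap Y),\qquad\dim\ker R=\dim(\overline X\cap Y). \tag{18}$$

If the factorization of $c$ is regular, then $X$ is closed. This proves (3), and it also gives $\operatorname{codim}\operatorname{ran}R=\operatorname{codim}(X+Y)$.

If the factorization of $d$ is regular too, then $B_d$ has closed range. So $\operatorname{ran}B_d^*=(\ker B_d)^\perp$ has codimension $m_-$. The operator $B_d^*U$ induces a linear bijection
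$$L^p(\mathbb T_+)/(X+Y)\to\operatorname{ran}B_d^*/\operatorname{ran}A .$$
This proves (4). ∎

*Proof of Corollary 2.* If both factorizations are regular and have finite index, then $R$ acts between spaces of dimensions $\max(m,0)$ and $\max(n,0)$. By Theorem 1, $A$ is Fredholm with index $m-n$.

Conversely, let $A$ be Fredholm, and take the factorizations given by Theorem 1. Since $R$ is Fredholm, Lemma 8(c) shows that $n$ and $m$ are both finite or both infinite. Under the first hypothesis, one of them is finite by Lemma 8(d).

For the second hypothesis, let $e\in E_c$ and put $\varphi=(1+t^{-1})c_+\theta e\in H^q$. Then $\tilde c\varphi=t^{-1}\tilde\varphi$, so $T(\tilde c)\varphi=0$. Thus $E_c$ embeds in $\ker T(\tilde c)\subset H^q$. Likewise $E_d$ embeds in $\ker T(\tilde d)\subset H^p$. Again one of the indices is finite. ∎

## 5. Proof of Theorem 4

(a) If $\varphi\in GL^\infty$ is even, then $(a/\varphi,b/\varphi)$ is a matching pair with the same $c,d$, and $\rho$ is replaced by $\varphi\rho$.

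Choose $k\in GH^\infty$ with $|\tilde bk|=\|\beta\|_\infty+2$ on $\mathbb T_+$ and $|\tilde bk|=1$ on $\mathbb T_-$. Put
$$\varphi=\beta+\tilde bk+b\tilde k .$$
This function is even and bounded, and $|\varphi|\ge1$. Since $\rho=\tilde\rho$, for $e\in E_c$ and $e'\in E_d$ we have
$$\tilde bk\rho\,ee'=tk\,\big[(1+t^{-1})c_+\theta e\big]\big[(1+t^{-1})d_+\eta e'\big]\in tH^1 .$$
So this function has integral zero, and so does its reflection $b\tilde k\rho\,ee'$. Therefore $\int\varphi\rho ee'=\int\beta\rho ee'$.

For $\beta=0$ we get $R=0$, which is not Fredholm if $n$ or $m$ is infinite.

(b) If the factorization of $c$ is regular, then $X$ is closed, and (3) follows from (18).

Suppose that it is not regular. By Lemma 8(a),(d) and Proposition 9, $X=\operatorname{ran}B_c$ is not closed. Pick $y_1\in\overline X\setminus X$. Let $f\in H^p$ be outer, with $|cf|=|y_1|+2$ on $\mathbb T_+$ and $|f|=1$ on $\mathbb T_-$. Then $y=y_1+B_cf$ lies in $\overline X\setminus X$, and $|y|\ge1$.

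Let $(1+t)d_+\in H^p$ be an outer function whose modulus is even and equals $|y|$ on $\mathbb T_+$. Then $(1-t)/d_+\in H^\infty$. So $d=t^2d_+/\tilde d_+$ is a unimodular function with a $q$-factorization of index $1$. By Lemma 8, $N_d$ is spanned by $(1+t^{-1})\tilde d_+$.

On $\mathbb T_+$ define the unimodular function
$$b=\frac{(1+t^{-1})\tilde d_+}{t\,y}.$$
Extend it to $\mathbb T$ by requiring $\tilde b=cdb$ on $\mathbb T_+$. This identity then holds on all of $\mathbb T$, because $c\tilde c=d\tilde d=1$. Put $a=cb$. Then $\tilde a=db$ and $a\tilde a=b\tilde b$, so $(a,b)$ is a matching pair in $GL^\infty$ with auxiliary functions $c,d$.

By construction $Y=\mathbb Cy$. So (18) gives $\dim\ker A=n_-$, whereas $n_-+\dim\ker R=n_-+1$. Thus (3) fails.

Finally we give a non-regular factorization. Let $c_+$ be outer, with $|c_+|=1$ where $x=\operatorname{Re}t\le0$ and $|c_+|=1+\log(1/x)$ where $x>0$. Then $c_+\in H^q$, $1/c_+\in H^\infty$, and $|c_+|$ is even. So $c=t^{2n}c_+/\tilde c_+$ is a $p$-factorization of a unimodular function, for any $n\in\mathbb Z$. On $(-\epsilon,\epsilon)$ the mean of $w_c$ stays bounded below as $\epsilon\to0$, while the mean of $w_c^{1-q}$ tends to infinity. Hence $w_c\notin A_p$. ∎

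## References

1. E. L. Basor, T. Ehrhardt, Factorization theory for a class of Toeplitz + Hankel operators, *J. Operator Theory* 51 (2004), 411–433.
2. E. L. Basor, T. Ehrhardt, Factorization of a class of Toeplitz + Hankel operators and the $A_p$-condition, *J. Operator Theory* 55 (2006), 269–283.
3. E. L. Basor, T. Ehrhardt, Fredholm and invertibility theory for a special class of Toeplitz + Hankel operators, *J. Spectr. Theory* 3 (2013), 171–214. Numbering follows arXiv:1110.0577.
4. A. Böttcher, B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed., Springer, 2006.
5. V. D. Didenko, B. Silbermann, Structure of kernels and cokernels of Toeplitz plus Hankel operators, *Integral Equations Operator Theory* 80 (2014), 1–31; arXiv:1309.7574.
6. V. D. Didenko, B. Silbermann, Invertibility issues for Toeplitz plus Hankel operators and their close relatives, arXiv:2003.09115.
7. V. Dybin, S. M. Grudsky, *Introduction to the Theory of Toeplitz Operators with Infinite Index*, Birkhäuser, 2002.
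8. T. Ehrhardt, *Factorization theory for Toeplitz plus Hankel operators and singular integral operators with flip*, Habilitation thesis, TU Chemnitz, 2004.
9. K. Fan, Fixed-point and minimax theorems in locally convex topological linear spaces, *Proc. Nat. Acad. Sci. USA* 38 (1952), 121–126.
10. J. García-Cuerva, J. L. Rubio de Francia, *Weighted Norm Inequalities and Related Topics*, North-Holland, 1985.
11. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
12. R. Rochberg, Toeplitz operators on weighted $H^p$ spaces, *Indiana Univ. Math. J.* 26 (1977), 291–298.
13. T. Yamamoto, Invertibility of some singular integral operators and a lifting theorem, *Hokkaido Math. J.* 22 (1993), 181–198.
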